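\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\conj}[1]{\overline{#1}}

\begin{document}
\title[Stability and bifurcation for the Kuramoto model: short proofs]
{Short proofs of stability and bifurcation for the Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of Dietert's three main results on the
  incoherent state of the mean-field Kuramoto model, under the original
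  hypotheses. The global energy estimate is justified by starting the
  oscillators inside the unit disc. Exponential and algebraic Landau
  damping both follow from one comparison principle for the Fourier
  modes. The center-unstable manifold is obtained from a dimension count
  and the graph transform of a single smooth map. Beyond textbook
  analysis, we only use the well-posedness of the model and the
  Paley-Wiener and Gel'fand theorems for scalar Volterra equations.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

In the Kuramoto model \cite{kuramoto}, oscillators with natural
frequencies $\omega_i$ adjust their phases according to
\begin{equation*}
  \dot\theta_i = \omega_i + \frac{K}{N}\sum_{j=1}^N \sin(\theta_j-\theta_i),
  \qquad i=1,\dots,N,
\end{equation*}
with a coupling constant $K\ge0$. In the limit $N\to\infty$, uniformly
distributed phases form a stationary state, called incoherent. It is at
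best neutrally stable in strong norms \cite{sm}, but for weak coupling
the mean of $e^{i\theta}$ decays by Landau damping \cite{smm}.

Dietert \cite{dietert} developed the nonlinear theory for general
frequency distributions. His paper has three main results: a global
energy estimate, nonlinear stability with exponential or algebraic rate,
and a center-unstable manifold reduction which determines the
bifurcation. We give simpler proofs of all three.

Chiba \cite{chiba} had earlier treated Gaussian and rational
distributions. Damping was also proved by Fernandez, G\'erard-Varet and
Giacomin \cite{fgg} for perturbations with at least four derivatives,
following \cite{fr}, and by Benedetto, Caglioti and Montemagno
\cite{bcm} for analytic data and small coupling. The later works
\cite{dfg,dietert-sobolev} treat partially locked states in weighted
Hilbert spaces, with more regularity than is assumed here; see the
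review \cite{df}. We know of no proof other than that of \cite{dietert}
which covers the statements below, so it is the one we compare with.

\subsection{Strategy and detailed results}

Let $\rho_{in}$ be a probability measure on $\Gamma=\T\times\R$, and let
$g$ be its marginal in $\omega$, the velocity distribution. The
mean-field solution $\rho_t$ is the image of $\rho_{in}$ under the flow
of
\begin{equation}
  \label{eq:flow}
  \dot\theta=\omega+\frac{K}{2i}
  \left(\eta(t)e^{-i\theta}-\conj{\eta(t)}e^{i\theta}\right),
  \quad \dot\omega=0,
  \quad\text{where}\quad
  \eta(t)=\int_\Gamma e^{i\theta}\dd\rho_t
\end{equation}
is the order parameter. For every $\rho_{in}$ there is a unique weakly
continuous family $(\rho_t)_{t\ge0}$ with this property, and it is the
weak solution of the mean-field equation \cite{neunzert,lancellotti}. In
particular, $\eta$ is continuous. We write $\N=\{1,2,\dots\}$,
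$\R^+=[0,\infty)$ and
\begin{equation*}
  u_l(t,\xi)=\int_\Gamma e^{il\theta+i\xi\omega}\dd\rho_t,
  \qquad \hat g(\xi)=\int_\R e^{i\xi\omega}\,g(\mathrm{d}\omega).
\end{equation*}
Then $|u_l|\le1$, $u_0=\hat g$ and $\eta(t)=u_1(t,0)$. The perturbation
of the incoherent state is $u=(u_l)_{l\in\N}$, with initial value
$u_{in}$.

Theorems~\ref{thm:global}--\ref{thm:manifold} below contain Theorems 1,
4, 5 and 7 of \cite{dietert}, in this order. The Fourier formulation,
the energy and its weight, the norms and the spectral subspaces are all
taken from that paper.

\begin{thm}
  \label{thm:global}
  Suppose $\hat g\in L^1(\R^+)$ and
  $K<K_{ec}:=2/\int_0^\infty|\hat g|\dd\xi$, and let
  $0<c<1-K/K_{ec}$. There is a bounded, strictly increasing
  $\phi\in C^1(\R^+)$ with $\phi(0)=1$ such that, for every mean-field
  solution with velocity distribution $g$, the energy
  \begin{equation*}
    I(t)=\sum_{l\ge1}\frac1l\int_0^\infty|u_l(t,\xi)|^2\phi(\xi)\dd\xi
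  \end{equation*}
  satisfies
  \begin{equation*}
    I(t)+c\int_0^t|\eta(s)|^2\dd s\le I(0)\qquad\text{for all }t\ge0.
  \end{equation*}
  Hence $I$ is non-increasing and
  $\int_0^\infty|\eta|^2\dd s\le I(0)/c$. If $\rho_{in}$ has a density
  $f_{in}\in L^2(\Gamma)$, then $I(0)\le\|\phi\|_\infty\|f_{in}\|_2^2$.
\end{thm}

In the last statement $\Gamma$ carries the measure
$(2\pi)^{-2}\dd\theta\dd\omega$, for which our Fourier transform is an
isometry.

Formally, the nonlinear terms cancel in the derivative of $I$. In
\cite{dietert} this is justified by a mollification and two damping
factors, whose errors are then estimated by Gronwall's inequality. We
instead start each oscillator at $\beta e^{i\theta}$ with $\beta<1$. The
new moments solve exactly the same equations and decay geometrically in
$l$, so the cancellation stays exact. The extension of the flow to the
disc is familiar from the Ott-Antonsen ansatz \cite{oa} and the
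description by M\"obius maps \cite{mms}.

For the local results, let $\lap f(z)=\int_0^\infty f(t)e^{-zt}\dd t$
and
\begin{equation*}
  \Delta(z)=1-\frac K2\,\lap\hat g(z).
\end{equation*}

\begin{thm}
  \label{thm:exp}
  Let $a>0$. Suppose $\int_0^\infty|\hat g|e^{a\xi}\dd\xi<\infty$ and
  $\Delta(z)\ne0$ for $\Re z\ge-a$. There are $\delta,C>0$ such that
  every mean-field solution with velocity distribution $g$ and
  $M:=\sup_{l\ge1,\,\xi\in\R}e^{a\xi}|u_l(0,\xi)|\le\delta$ satisfies
  \begin{equation*}
    |\eta(t)|\le CMe^{-at},\qquad
    |u_l(t,\xi)|\le CMe^{-a(\xi+lt/2)}
  \end{equation*}
  for all $t\ge0$, $l\ge1$ and $\xi\in\R$.
\end{thm}

\begin{thm}
  \label{thm:alg}
  Let $b>1$ and $\alpha>0$. Suppose
  $\int_0^\infty|\hat g|(1+\xi)^b\dd\xi<\infty$ and $\Delta(z)\ne0$ for
  $\Re z\ge0$. There are $\delta,C>0$ such that every mean-field
  solution with velocity distribution $g$ and
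  $M:=\sup_{l\ge1,\,\xi\ge0}(1+\xi)^b|u_l(0,\xi)|\le\delta$ satisfies
  \begin{equation*}
    |u_l(t,\xi)|\le CM\,\frac{\min\{2,(1+t)^\alpha\}^{l-1}}{(1+\xi+t)^b}
  \end{equation*}
  for all $t\ge0$, $l\ge1$ and $\xi\ge0$. In particular,
  $|\eta(t)|\le CM(1+t)^{-b}$.
\end{thm}

Theorem~\ref{thm:alg} is slightly stronger than the original: every mode
decays at the full rate $t^{-b}$, and the restriction $b>1+\alpha$ is
not needed.

In \cite{dietert} each of these two theorems is proved by constructing a
solution with a contraction argument, based on weighted bounds for the
linear semigroup. A separate uniqueness theorem then identifies it with
the mean-field solution. We estimate the mean-field solution directly.
The trivial bound $|u_l|\le1$ yields a comparison principle
(Lemma~\ref{lem:comparison}), which leaves one scalar inequality for
$\eta$, the same for both rates.

Closing a bootstrap on the Volterra equation for $\eta$ follows
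\cite{fgg,bcm,dietert-sobolev}. Our comparison function is a majorant of
Cauchy-Kovalevskaya type. Time-dependent geometric weights in $l$ already
occur in \cite{bcm} and in \cite[Theorems 5 and 15]{dietert}. Here the
weight is driven by $|\eta|$ itself, so it does not depend on the decay
rate to be proved.

For the bifurcation, fix $a>0$ and let $\cZ$ be the Banach space of
$v\in C(\N\times\R)$ with
\begin{equation*}
  \|v\|=\sup_{l\ge1,\,\xi\in\R}e^{a\xi}|v_l(\xi)|<\infty .
\end{equation*}
Assume that $\int_0^\infty|\hat g|e^{a\xi}\dd\xi<\infty$ and that, for a
coupling $K=K_c$,
\begin{equation}
  \label{eq:zeros}
  \text{every zero of $\Delta$ in $\Re z\ge-a$ has $\Re z\ge0$.}
\end{equation}
Since $\Delta$ is holomorphic in $\Re z>-a$ and tends to $1$ at infinity,
there are finitely many such zeros $\lambda_i$, with multiplicities
$p_i$. Let $\cZ_{cu}$ be spanned by the functions
\begin{equation}
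  \label{eq:modes}
  (l,\xi)\mapsto\mathbf 1_{l=1}\,\frac{K_c}{2}
  \int_0^\infty s^je^{-\lambda_is}\hat g(\xi+s)\dd s,
  \qquad 0\le j<p_i .
\end{equation}
Let $\cZ_s$ consist of those $v\in\cZ$ for which $\lap v_1$ vanishes at
each $\lambda_i$ to order at least $p_i$. We will see that
$\cZ=\cZ_{cu}\oplus\cZ_s$, with bounded projections $P_{cu}$ and $P_s$.
In the next theorem a solution is any continuous solution of the Fourier
equation \eqref{eq:short} below. This includes the Fourier transforms of
mean-field solutions.

\begin{thm}
  \label{thm:manifold}
  Under these assumptions let $k\in\N$ and $0<\mu<a$. There are
  $\delta,C>0$ and $\psi\in C^k(\cZ_{cu}\times\R,\cZ_s)$, with
  $\psi(0,\epsilon)=0$ and $D\psi(0,0)=0$, such that for
  $|\epsilon|\le\delta$ and $K=K_c+\epsilon$ the manifold
  \begin{equation*}
    \cM_\epsilon=\{v+\psi(v,\epsilon):v\in\cZ_{cu}\}
  \end{equation*}
  is invariant and exponentially attractive in the ball
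  $\|u\|\le\delta$. More precisely, let
  $d(v)=\|P_sv-\psi(P_{cu}v,\epsilon)\|$. A solution which stays in the
  ball during $[0,t]$ satisfies
  \begin{equation*}
    d(u(t))\le Ce^{-\mu t}d(u(0)).
  \end{equation*}
  If it stays there for all time, then there is a solution $u^*$ on
  $\cM_\epsilon$ with $\|u(t)-u^*(t)\|\le Ce^{-\mu t}d(u(0))$. The
  derivatives of $\psi$ at $0$ are given by the explicit recursion
  \eqref{eq:taylor}.
\end{thm}

The splitting in \cite{dietert} uses a residue expansion of the Volterra
resolvent, the resolvent of the generator and holomorphic functional
calculus. We divide out the zeros of $\Delta$, a standard device for
Volterra equations (cf.\ \cite[Chapter 7]{gls}), and count dimensions.
For the manifold, \cite{dietert} introduces a second, weaker space and
refers to \cite{vanderbauwhede,vi} for the construction, the fibre
contraction argument and the attraction. We show that the localised
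time-$T$ map is smooth on $\cZ$ itself and apply Hadamard's graph
transform, for which one inequality gives both existence and attraction.
The use of graphs with bounded derivatives follows Lanford, and the
passage from maps to semiflows is classical; see \cite[Section 2]{mm}.
We write out this argument in full.

Section~\ref{sec:mean-field} derives the equations for the moments, and
Section~\ref{sec:energy} proves Theorem~\ref{thm:global}.
Section~\ref{sec:linear} recalls what we need about Volterra equations.
Theorems~\ref{thm:exp} and \ref{thm:alg} are proved in
Section~\ref{sec:nonlinear}, and Theorem~\ref{thm:manifold} in
Sections~\ref{sec:splitting} and \ref{sec:manifold}.

\section{Mean-field limit}
\label{sec:mean-field}

Fix a mean-field solution and regard $\eta$ as given. Along
\eqref{eq:flow}, the variable $z=e^{i\theta}$ solves the Riccati equation
\begin{equation}
  \label{eq:riccati}
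  \dot z=i\omega z+\frac K2\left(\eta-\conj\eta z^2\right).
\end{equation}
For $0<\beta\le1$, let $z_\beta(t,\theta,\omega)$ be the solution with
initial value $\beta e^{i\theta}$. From
\begin{equation*}
  \partial_t(1-|z|^2)=-K\,\Re(\conj\eta z)\,(1-|z|^2)
\end{equation*}
and $|\eta|\le1$, we see that it is global and that
\begin{equation}
  \label{eq:disc}
  1-|z_\beta|^2\ge(1-\beta^2)e^{-Kt}.
\end{equation}

\begin{lemma}
  \label{lem:moments}
  The moments
  $v_l(t,\xi)=\int_\Gamma z_\beta^l\,e^{i\xi\omega}\dd\rho_{in}$ are
  continuous, with $v_0=\hat g$ and $v_l(0,\xi)=\beta^lu_l(0,\xi)$. For
  $l\ge1$ they satisfy
  \begin{equation}
    \label{eq:duhamel}
    v_l(t,\xi)=v_l(0,\xi+lt)+\frac{Kl}{2}\int_0^t
    \left[\eta v_{l-1}-\conj\eta v_{l+1}\right](s,\xi+l(t-s))\dd s.
  \end{equation}
  They equal $u_l$ if $\beta=1$, and converge pointwise to $u_l$ as
  $\beta\to1$.
\end{lemma}
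\begin{proof}
  By \eqref{eq:riccati},
  $\partial_tz^l=il\omega z^l+\frac{Kl}{2}(\eta z^{l-1}-\conj\eta z^{l+1})$.
  Apply variation of constants and integrate against
  $e^{i\xi\omega}\dd\rho_{in}$ to get \eqref{eq:duhamel}. Continuity and
  the limit follow from $|z_\beta|\le1$ by dominated convergence.
\end{proof}

Taking $\beta=1$ and separating the term which contains $u_0=\hat g$, we
obtain
\begin{equation}
  \label{eq:short}
  u=Uu_{in}+KG\eta+KQ(\eta,u),\qquad\eta(t)=u_1(t,0),
\end{equation}
where
\begin{align*}
  (Uv)_l(t,\xi)&=v_l(\xi+lt),\\
  (G\zeta)_l(t,\xi)&=\frac{\mathbf 1_{l=1}}{2}
    \int_0^t\zeta(s)\hat g(\xi+t-s)\dd s,\\
  Q(\zeta,u)_l(t,\xi)&=\frac l2\int_0^t
    \left[\mathbf 1_{l\ge2}\,\zeta u_{l-1}-\conj\zeta u_{l+1}\right]
    (s,\xi+l(t-s))\dd s.
\end{align*}

\section{Global stability by the energy method}
\label{sec:energy}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
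  Set
  \begin{equation*}
    h(\xi)=\frac K2|\hat g(\xi)|+\Big(1-c-\frac{K}{K_{ec}}\Big)e^{-\xi},
    \qquad
    \phi(\xi)=\Big(1-\int_0^\xi h\Big)^{-1}.
  \end{equation*}
  Then $\int_0^\infty h=1-c$, $1\le\phi\le1/c$ and $\phi'=h\phi^2>0$.

  Fix $t>0$ and $\beta<1$, and take $v_l$ from Lemma~\ref{lem:moments}.
  By \eqref{eq:disc} there is $q<1$ with $|v_l|\le q^l$ up to time $t$.
  By \eqref{eq:duhamel}, the directional derivative
  $(\partial_s-l\partial_\xi)v_l(s,\xi)$ exists and is continuous, and
  \begin{equation*}
    \frac1l(\partial_s-l\partial_\xi)\left(\phi|v_l|^2\right)
    =-\phi'|v_l|^2+\phi\,(J_{l-1}-J_l),
    \qquad J_l=K\,\Re(\eta\,v_l\,\conj{v_{l+1}}).
  \end{equation*}
  Summed over $l\ge1$, the right-hand side converges locally uniformly
  and telescopes. Its sum is at most
  \begin{equation*}
    \phi J_0-\phi'|v_1|^2
    \le 2h|\eta|\,\phi|v_1|-h\phi^2|v_1|^2\le h|\eta|^2.
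  \end{equation*}
  Integrate the $l$th identity over $[0,t]\times[0,n]$, along the lines
  $\xi+ls=\text{const}$, and then sum. Dropping the boundary terms at
  $\xi=0$ with $l\ge2$, we find
  \begin{multline*}
    \sum_{l\ge1}\frac1l\int_0^n|v_l(t,\xi)|^2\phi\dd\xi
    +\int_0^t|v_1(s,0)|^2\dd s\\
    \le I(0)+(1-c)\int_0^t|\eta|^2\dd s
    +\phi(n)\sum_{l\ge1}\int_0^t|v_l(s,n)|^2\dd s.
  \end{multline*}
  Since $|\hat g|$ is even and integrable, $g$ has a density. The
  function $v_l(s,\cdot)$ is the Fourier transform of a measure dominated
  by $g$, so it vanishes at infinity by the Riemann-Lebesgue lemma. As
  $|v_l|\le q^l$, the last term tends to zero as $n\to\infty$. Now let
  $\beta\to1$. Fatou's lemma gives the energy inequality.

  Restarting the solution at a later time shows that $I$ is
  non-increasing. The bound on $I(0)$ is Plancherel's theorem.
\end{proof}

\section{Stability of the linearised evolution}
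\label{sec:linear}

We treat both rates at once, with a weight $w$ on a set $\Xi$ and a
half-plane $\Pi$:
\begin{equation*}
  \begin{array}{llll}
    \text{exponential case:}& w(\xi)=e^{a\xi},&\Xi=\R,&\Pi=\{\Re z\ge-a\},\\[2pt]
    \text{algebraic case:}& w(\xi)=(1+\xi)^b,&\Xi=\R^+,&\Pi=\{\Re z\ge0\}.
  \end{array}
\end{equation*}
In both cases $w$ is increasing, $w(s+\xi)\le w(s)w(\xi)$ for
$s,\xi\in\Xi$, and $1/w\in L^1(\R^+)$.

We quote the following classical result on convolution equations on
$\R^+$; see \cite[Chapter 2, Theorems 3.1, 3.5 and 4.1, and Chapter 4,
Theorem 4.3]{gls}.

\begin{thm}[Paley-Wiener, Gel'fand]
  \label{thm:pw}
  For $\kappa\in L^1_{loc}(\R^+)$ there is $r\in L^1_{loc}(\R^+)$ such
  that, for every locally integrable $f$, the unique locally integrable
  solution of $\nu+\kappa*\nu=f$ is $\nu=f-r*f$. If
  $\int_0^\infty|\kappa|w<\infty$ and $1+\lap\kappa$ has no zero in
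  $\Pi$, then $\int_0^\infty|r|w<\infty$.
\end{thm}

In the latter situation, with $C_*=1+\int_0^\infty|r|w$, we have for
every $T$
\begin{equation}
  \label{eq:volterra}
  \sup_{[0,T]}w|\nu|\le C_*\sup_{[0,T]}w|f|.
\end{equation}
Our kernel is $\kappa=-\frac K2\hat g$, so that $1+\lap\kappa=\Delta$.

The hypotheses on $g$ and the bound $|\hat g|\le1$ make
$\gamma:=\frac K2\int_\Xi|\hat g|w$ finite. Since
$w(t+\xi)\le w(s)w(\xi+t-s)$,
\begin{equation}
  \label{eq:G}
  K|(G\zeta)_l(t,\xi)|\le\frac{\gamma}{w(t+\xi)}\sup_{[0,t]}w|\zeta|
  \qquad\text{for }\xi\in\Xi.
\end{equation}

The linearisation of \eqref{eq:short} is $u=Uv+KG\nu$ with
$\nu(t)=u_1(t,0)$. At $(l,\xi)=(1,0)$ it reads $\nu+\kappa*\nu=v_1$. It
therefore has a unique solution, which defines a semigroup
$u(t)=e^{tL}v$. We call $\nu$ the linear order parameter of $v$.

\section{Nonlinear stability}
\label{sec:nonlinear}

Let $u$ be the Fourier transform of a mean-field solution. For
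non-negative $\Phi$ on $[0,T]\times\N\times\Xi$, put $\Phi_0=0$ and
\begin{equation*}
  (\cK\Phi)_l(t,\xi)=\frac{Kl}{2}\int_0^t|\eta(s)|\,
  (\Phi_{l-1}+\Phi_{l+1})(s,\xi+l(t-s))\dd s.
\end{equation*}
Then \eqref{eq:short} gives
\begin{equation}
  \label{eq:subsolution}
  |u|\le F+\cK|u|,\qquad F=|Uu_{in}|+K|G\eta|.
\end{equation}
We call $\Phi$ a \emph{barrier} if $\cK\Phi\le\Phi/2$.

\begin{lemma}
  \label{lem:comparison}
  Suppose $K\int_0^T|\eta|\le1/4$ and let
  $R(t)=\big(1-2K\int_0^t|\eta|\big)^{-1}\in[1,2]$.
  \begin{enumerate}
  \item The functions $R(t)^l$ and $R(t)^l/w(t+\xi)$ are barriers.
  \item If $\Phi$ is a barrier and $F\le\Phi$, then $|u|\le2\Phi$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $(R^l)'=2Kl|\eta|R^{l+1}$, we have
  \begin{equation*}
    \frac{Kl}{2}\int_0^t|\eta|\,(R^{l-1}+R^{l+1})\dd s
    \le\frac12\int_0^t(R^l)'\dd s\le\frac12R(t)^l.
  \end{equation*}
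  Together with $s+\xi+l(t-s)\ge t+\xi$, this proves (1). For (2), start
  from $|u_l|\le1\le R^l$. By \eqref{eq:subsolution} and induction,
  $|u_l|\le2\Phi_l+2^{-n}R^l$ for every $n\ge0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exp} and \ref{thm:alg}]
  Let $\Lambda(T)=K\int_0^T|\eta|$ and
  $\Lambda_0=(4+8C_*\gamma)^{-1}$. Take any $T$ with
  $\Lambda(T)\le\Lambda_0$, and put $Y=\sup_{[0,T]}w|\eta|<\infty$. By
  \eqref{eq:G} we have $F\le(M+\gamma Y)/w(t+\xi)$, so
  Lemma~\ref{lem:comparison} gives
  \begin{equation}
    \label{eq:all-modes}
    |u_l(t,\xi)|\le2(M+\gamma Y)\frac{R(t)^l}{w(t+\xi)}
    \qquad\text{for }t\le T.
  \end{equation}
  In particular, $|u_2(s,t-s)|\le8(M+\gamma Y)/w(t)$ for $s\le t\le T$.
  At $(l,\xi)=(1,0)$, equation \eqref{eq:short} reads
  \begin{equation*}
    (\eta+\kappa*\eta)(t)
    =u_1(0,t)-\frac K2\int_0^t\conj{\eta(s)}\,u_2(s,t-s)\dd s.
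  \end{equation*}
  Hence \eqref{eq:volterra} yields
  \begin{equation*}
    Y\le C_*\big(M+4\Lambda_0(M+\gamma Y)\big)\le2C_*M+\frac Y2,
    \qquad\text{that is,}\quad Y\le4C_*M.
  \end{equation*}
  It follows that
  $\Lambda(T)\le4KC_*\delta\int_0^\infty w^{-1}<\Lambda_0$ if $\delta$ is
  small. The continuous function $\Lambda$ therefore never reaches
  $\Lambda_0$. Thus $|\eta|\le4C_*M/w$ for all time, and
  \eqref{eq:all-modes} holds for all time with $Y$ replaced by $4C_*M$.

  In the algebraic case, require also $16KC_*\delta\le\alpha$. Then
  $R'/R\le4K|\eta|\le\alpha/(1+t)$, so
  $R\le\min\{2,(1+t)^\alpha\}$. Theorem~\ref{thm:alg} follows from
  \eqref{eq:all-modes}.

  In the exponential case, require also $16KC_*\delta\le a$, so that
  $K|\eta(s)|\le\frac a4e^{-as}$. Then $\Phi_l=e^{-a(\xi+lt/2)}$ is a
  barrier, because
  \begin{equation*}
    \frac{(\cK\Phi)_l}{\Phi_l}
    \le\int_0^tKl|\eta(s)|\,e^{as/2}e^{-al(t-s)/2}\dd s\le\frac12.
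  \end{equation*}
  We have $|(Uu_{in})_l|\le Me^{-a(\xi+lt)}$, and $G\eta$ vanishes for
  $l\ge2$. So \eqref{eq:G} gives $F\le(1+4C_*\gamma)M\Phi$, and
  Lemma~\ref{lem:comparison} proves Theorem~\ref{thm:exp}.
\end{proof}

\section{Linear eigenmodes and spectral decomposition}
\label{sec:splitting}

From now on we assume the hypotheses of Theorem~\ref{thm:manifold}. We
use the exponential weight, and $\kappa$, $\Delta$ and $e^{tL}$ refer to
$K=K_c$. By \eqref{eq:G} and the local integrability of $r$, the
operators $e^{tL}$ are bounded on $\cZ$, locally uniformly in $t$.

\begin{lemma}
  \label{lem:splitting}
  We have $\cZ=\cZ_{cu}\oplus\cZ_s$, and both subspaces are closed and
  invariant under $e^{tL}$. On $\cZ_{cu}$ the semigroup is generated by a
  matrix with eigenvalues $\lambda_i$. There is $C_0$ such that
  $\|e^{tL}v\|\le C_0e^{-at}\|v\|$ for $v\in\cZ_s$ and $t\ge0$.
\end{lemma}
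\begin{proof}
  \emph{Decay.} Suppose $e^{at}f(t)$ belongs to $L^1(\R^+)$ or to
  $L^\infty(\R^+)$, and let $\Re\lambda>-a$. Then
  $f_\lambda(t)=-\int_0^\infty e^{-\lambda s}f(t+s)\dd s$ lies in the
  same weighted space, with norm at most $(a+\Re\lambda)^{-1}$ times that
  of $f$. By Fubini's theorem,
  $(z-\lambda)\lap f_\lambda(z)=\lap f(z)-\lap f(\lambda)$. So if $c$ is
  a constant and $c+\lap f$ vanishes at $\lambda$, then
  \begin{equation*}
    \frac{z+2a}{z-\lambda}\,(c+\lap f)
    =c+\lap\big(f+(\lambda+2a)f_\lambda\big).
  \end{equation*}
  Let $v\in\cZ_s$ and
  $q(z)=\prod_i\big(\frac{z+2a}{z-\lambda_i}\big)^{p_i}$. Repeated use of
  this identity gives
  \begin{equation*}
    q\Delta=1+\lap\tilde\kappa,\qquad q\,\lap v_1=\lap\tilde v,
  \end{equation*}
  with $\int_0^\infty|\tilde\kappa|e^{at}\dd t<\infty$ and
  $|\tilde v(t)|\le Ce^{-at}\|v\|$. As $q\Delta$ has no zero in $\Pi$,
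  \eqref{eq:volterra} shows that the solution of
  $\nu+\tilde\kappa*\nu=\tilde v$ satisfies $|\nu(t)|\le Ce^{-at}\|v\|$.
  Taking Laplace transforms and cancelling $q$, we get
  $\nu+\kappa*\nu=v_1$. So $\nu$ is the linear order parameter of $v$,
  and \eqref{eq:G} gives the bound on $e^{tL}v=(Uv+K_cG\nu)(t)$.

  \emph{Eigenmodes.} Let $\mathcal E$ be the span of the functions
  $t^je^{\lambda_it}$ with $0\le j<p_i$. It is invariant under
  translations and has dimension $m=\sum_ip_i$. The formula
  \begin{equation*}
    (V\nu)_l(\xi)=\mathbf 1_{l=1}\,\frac{K_c}{2}
    \int_{-\infty}^0\nu(s)\hat g(\xi-s)\dd s
  \end{equation*}
  maps $\mathcal E$ into $\cZ$, since $|\nu(s)|\le C_\nu e^{-as}$ for
  $s\le0$. By \eqref{eq:modes} its range is $\cZ_{cu}$. The conditions
  $\Delta^{(j)}(\lambda_i)=0$ say that $(V\nu)_1(0)=\nu(0)$ on
  $\mathcal E$. Hence $u(t)=V(\nu(t+\cdot))$ satisfies
  \begin{equation*}
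    u_1(t,\xi)=\frac{K_c}{2}\int_{-\infty}^t\nu(s)\hat g(\xi+t-s)\dd s,
    \qquad u_1(t,0)=\nu(t).
  \end{equation*}
  Splitting the integral at $s=0$ shows that $u(t)=e^{tL}V\nu$, with
  linear order parameter $\nu$. Thus $V$ is injective and conjugates
  translation on $\mathcal E$ to $e^{tL}$ on $\cZ_{cu}$.

  \emph{Dimension count.} A non-zero $\nu\in\mathcal E$ is not
  $O(e^{-at})$, because its Laplace transform has a pole at some
  $\lambda_i$. So $\cZ_{cu}\cap\cZ_s=\{0\}$. As $\dim\cZ_{cu}=m$ and
  $\cZ_s$ is the common kernel of the $m$ bounded functionals
  $v\mapsto(\lap v_1)^{(j)}(\lambda_i)$, the two spaces are
  complementary. Consequently $\cZ_s$ consists exactly of those $v$ whose
  linear order parameter is $O(e^{-at})$, and so it is invariant.
\end{proof}

\section{Center-unstable manifold reduction}
\label{sec:manifold}

We regard all spaces as real and treat $\epsilon=K-K_c$ as a variable
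which is constant in time. A state $(v,\epsilon)$ is written as
$p=(x,y)$, where
\begin{equation*}
  x=(P_{cu}v,\epsilon)\in E:=\cZ_{cu}\times\R,\qquad y=P_sv\in\cZ_s.
\end{equation*}
The linear evolution over a time $T$ has the form
$(x,y)\mapsto(Ax,By)$. By Lemma~\ref{lem:splitting} and
\eqref{eq:zeros}, $\|B\|\le C_0e^{-aT}$, while $\|A^{-1}\|\ge1$ grows at
most polynomially in $T$. We fix $T$ so large that
\begin{equation}
  \label{eq:gap}
  \|B\|<\vartheta:=e^{-\mu T},\qquad\vartheta\,\|A^{-1}\|^{k+1}<1.
\end{equation}

Replace $(u,\epsilon)$ by $(\sigma u,\sigma\epsilon)$ in
\eqref{eq:short}, where $\sigma\in(0,1]$ will be small. Choose
$\chi\in C_c^\infty(E)$ equal to $1$ on the unit ball, and consider
\begin{equation}
  \label{eq:localised}
  u=Uv+K_cG\eta
  +\sigma\big[\epsilon\,G\zeta+(K_c+\sigma\epsilon)\,Q(\zeta,u)\big],
\end{equation}
where $\eta(s)=u_1(s,0)$ and $\zeta(s)=\chi(x(s))\,\eta(s)$. This is the
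rescaled equation \eqref{eq:short} as long as $\|x(s)\|\le1$. It is an
autonomous equation integrated along characteristics, so its solutions
can be shifted in time and concatenated. Below, $C^j$ norms are uniform
norms over the whole domain, and constants do not depend on $\sigma$.

\begin{lemma}
  \label{lem:flow}
  Let $C_1=2C_0+\|P_s\|$. For small $\sigma$ and every initial state
  $p=(x,y)$ with $\|y\|<2$, equation \eqref{eq:localised} has a solution
  $S_tp$, $0\le t\le T$, whose $\cZ_s$ component is bounded by $C_1$. It
  is the only such solution on any interval $[0,\tau]\subset[0,T]$.
  Uniformly in $t$, the difference between $S_t$ and the linear evolution
  is $O(\sigma)$ in $C^{k+1}$. This difference vanishes at the states
  with $v=0$, and its derivative vanishes at the origin.
\end{lemma}
\begin{proof}
  Let $\cX$ be the Banach space of $u\in C([0,T]\times\N\times\R)$ with
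  norm $\sup_t\|u(t)\|$. By \eqref{eq:G}, $G:C([0,T])\to\cX$ is bounded.
  For $f\in\cX$, the equation $u=f+K_cG(u_1(\cdot,0))$ has the unique
  solution
  \begin{equation*}
    Wf=f+K_cG\big(f_1(\cdot,0)-r*f_1(\cdot,0)\big),
  \end{equation*}
  and $W$ is bounded on $\cX$. So \eqref{eq:localised} is equivalent to
  \begin{equation}
    \label{eq:fixed}
    u=e^{tL}v+\sigma H(u,\epsilon),\qquad
    H=W\big[\epsilon\,G\zeta+(K_c+\sigma\epsilon)\,Q(\zeta,u)\big].
  \end{equation}

  Because $l\int_0^te^{-al(t-s)}\dd s\le1/a$, the term $Q(\zeta,u)$ is a
  bounded linear function of $(\zeta u,\conj\zeta u)\in\cX^2$. Hence $H$
  is a bounded linear function of the products $\epsilon\zeta$,
  $(K_c+\sigma\epsilon)\zeta u$ and $(K_c+\sigma\epsilon)\conj\zeta u$.
  At time $s$ these are polynomials of degree at most two in $y(s)$,
  whose coefficients are $C_c^\infty$ functions of the finite-dimensional
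  variable $x(s)$. Moreover, $P_{cu}v$ is a linear function of the
  integrals $(\lap v_1)^{(j)}(\lambda_i)$. By dominated convergence,
  $(u,\epsilon)\mapsto x(\cdot)$ is therefore a bounded linear map into
  $C([0,T],E)$. It follows that $H:\cX\times\R\to\cX$ is smooth, and that
  $H$ and each of its derivatives are bounded on the convex set
  $\sup_s\|y(s)\|\le C_1$.

  For small $\sigma$, the map $\sigma H$ is bounded by $1/2$ and is
  $\frac12$-Lipschitz on this set, and the same holds on shorter time
  intervals. This gives uniqueness. The set contains the unit ball around
  $e^{tL}v$, where the contraction principle gives a solution. It is
  smooth in $(v,\epsilon)$ by the implicit function theorem, and
  differentiating \eqref{eq:fixed} successively gives the $O(\sigma)$
  bounds. The last claims follow from $H(0,\epsilon)=0$ and $DH(0,0)=0$.
\end{proof}

In particular,
\begin{equation*}
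  S_T(x,y)=\big(Ax+N_1(x,y),\,By+N_2(x,y)\big),
  \qquad\|N_1\|_{C^{k+1}}+\|N_2\|_{C^{k+1}}=O(\sigma).
\end{equation*}
For small $\sigma$, the map $S_T$ preserves the strip
$\Sigma=\{\|y\|\le1\}$. Concatenation then defines $S_t$ on $\Sigma$ for
all $t\ge0$. By uniqueness, $S_{t+s}p=S_tS_sp$ whenever $p$ and $S_sp$
lie in $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
  \emph{The graph.} Let $\mathcal G$ be the set of
  $\psi\in C^{k+1}(E,\cZ_s)$ with $\psi(0,\epsilon)=0$, $D\psi(0)=0$ and
  $\|D^j\psi\|_\infty\le1$ for $0\le j\le k+1$. For $\psi\in\mathcal G$,
  put $h(x)=Ax+N_1(x,\psi(x))$. Uniformly in $\psi$, we have
  $h-A=O(\sigma)$ in $C^{k+1}$. So for small $\sigma$, $h$ is a
  diffeomorphism of $E$ and $h^{-1}-A^{-1}=O(\sigma)$ in $C^{k+1}$. The
  map $S_T$ takes the graph of $\psi$ onto the graph of
  \begin{equation*}
    \cT\psi=\big(B\psi+N_2(\cdot,\psi)\big)\circ h^{-1}.
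  \end{equation*}
  By the chain rule and \eqref{eq:gap},
  \begin{equation*}
    \|D^j\cT\psi\|_\infty\le\|B\|\,\|A^{-1}\|^j+O(\sigma)\le1
    \qquad\text{for }0\le j\le k+1.
  \end{equation*}
  With the last sentence of Lemma~\ref{lem:flow}, this shows
  $\cT\psi\in\mathcal G$.

  For $(x,y)\in\Sigma$, let $(x',y')=S_T(x,y)$ and
  $(x'',y'')=S_T(x,\psi(x))$. Since $y''=\cT\psi(x'')$ and $\cT\psi$ is
  $1$-Lipschitz,
  \begin{equation}
    \label{eq:key}
    \begin{split}
      \|y'-\cT\psi(x')\|&\le\|y'-y''\|+\|x'-x''\|\\
      &\le\big(\|B\|+O(\sigma)\big)\|y-\psi(x)\|
      \le\vartheta\,\|y-\psi(x)\|.
    \end{split}
  \end{equation}
  Taking $y=\tilde\psi(x)$ with $\tilde\psi\in\mathcal G$ shows that
  $\cT$ is a contraction in the uniform norm. The iterates $\cT^n0$ are
  thus uniformly Cauchy and bounded in $C^{k+1}$. Taylor's formula gives
  $\|Df\|_\infty^2\le4\|f\|_\infty\|D^2f\|_\infty$. Applied to successive
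  derivatives of their differences, this shows that the iterates converge
  in $C^k$.

  From now on $\psi$ denotes the limit, $\cM$ its graph, and
  $d(x,y)=\|y-\psi(x)\|$. The corresponding map $h$ is again a
  diffeomorphism, and $h^{-1}$ has Lipschitz constant
  $\ell\le\|A^{-1}\|+O(\sigma)<1/\vartheta$. In the limit, \eqref{eq:key}
  becomes
  \begin{equation}
    \label{eq:attract}
    d(S_Tp)\le\vartheta\,d(p)\qquad\text{for }p\in\Sigma.
  \end{equation}

  \emph{Invariance and attraction.} By \eqref{eq:attract} and the
  surjectivity of $h$, we have $S_T\cM=\cM$. Hence
  $\|\psi\|_\infty\le\vartheta\|\psi\|_\infty+O(\sigma)$, so
  $\|\psi\|_\infty=O(\sigma)$ and $S_t\cM\subset\Sigma$ for $t\le T$. For
  every $n$, a point $p\in\cM$ can be written as $S_T^np_n$ with
  $p_n\in\cM$. Then $d(S_tp)=d(S_T^nS_tp_n)\le2\vartheta^n$, so
  $S_tp\in\cM$.

  For $p=(x,y)\in\Sigma$ and $t\le T$, compare $S_tp$ with
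  $S_t(x,\psi(x))\in\cM$. As $S_t$ and $d$ are Lipschitz, we get
  $d(S_tp)\le Cd(p)$. With \eqref{eq:attract}, this gives
  \begin{equation*}
    d(S_tp)\le Ce^{-\mu t}d(p)\qquad\text{for all }t\ge0.
  \end{equation*}

  Next let $S_T^np=(x_n,y_n)$. Then
  $\|x_{n+1}-h(x_n)\|\le C\vartheta^nd(p)$, so for $n\ge j$
  \begin{equation*}
    \|h^{j-n-1}(x_{n+1})-h^{j-n}(x_n)\|\le C\ell^{\,n+1-j}\vartheta^nd(p).
  \end{equation*}
  Since $\ell\vartheta<1$, the limits $x_j^*=\lim_nh^{j-n}(x_n)$ exist.
  They satisfy $x^*_{j+1}=h(x_j^*)$ and
  $\|x_j^*-x_j\|\le C\vartheta^jd(p)$. For $p^*=(x_0^*,\psi(x_0^*))$ we
  obtain $\|S_tp-S_tp^*\|\le Ce^{-\mu t}d(p)$, first at multiples of $T$
  and then, by the Lipschitz bound on $S_t$, for all $t$. In particular,
  $p$ and $p^*$ have the same $\epsilon$.

  \emph{Removing the localisation.} Fix $\sigma$, and take
  $\delta/\sigma$ small. After rescaling, a solution of \eqref{eq:short}
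  with $\|u\|\le\delta$ and $|\epsilon|\le\delta$ has $\|x\|\le1$ and
  $\|y\|\le1$. It therefore solves \eqref{eq:localised} and equals $S_tp$
  by uniqueness. If it stays in the ball for all time, then $S_tp^*$ is
  $O(\delta/\sigma)$ for all time, so the cut-off does not affect this
  orbit either. Invariance and attraction thus hold in the original
  variables, with $\sigma\psi(\cdot/\sigma)$ in place of $\psi$.

  \emph{Derivatives at zero.} Invariance means
  \begin{equation*}
    \psi\big(Ax+N_1(x,\psi(x))\big)=B\psi(x)+N_2(x,\psi(x)).
  \end{equation*}
  The Taylor expansions of $N_1$ and $N_2$ start in degree two, and each
  of their terms is found by finitely many Picard iterations of
  \eqref{eq:fixed} with $\chi=1$. Let $\psi^{[j]}$ be the term of degree
  $j$ in the expansion of $\psi$, and let $\psi^{<j}$ be the sum of the
  lower terms, so that $\psi^{<2}=0$. For $2\le j\le k$, comparing terms
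  gives $\psi^{[j]}(Ax)-B\psi^{[j]}(x)=q_j(x)$, where $q_j$ is the term
  of degree $j$ in
  \begin{equation*}
    N_2\big(x,\psi^{<j}(x)\big)
    -\psi^{<j}\big(Ax+N_1(x,\psi^{<j}(x))\big).
  \end{equation*}
  Since $\|B\|\,\|A^{-1}\|^j<1$, iteration yields
  \begin{equation}
    \label{eq:taylor}
    \psi^{[j]}(x)=\sum_{n=0}^\infty B^nq_j(A^{-n-1}x).
  \end{equation}
  Setting $\sigma=1$ in this recursion gives the coefficients in the
  original variables.
\end{proof}

\begin{remark}
  For $\epsilon=0$ and $v\in\cZ_{cu}$, the term
  $q_2=K_cQ(\nu,e^{tL}v)|_{t=T}$ has only a component $l=2$. Here $\nu$
  is the linear order parameter of $v$, which is defined for all real
  times. In this component \eqref{eq:taylor} sums to
  \begin{equation*}
    K_c\int_0^\infty\nu(-t)\,(e^{-tL}v)_1(\xi+2t)\dd t.
  \end{equation*}
  This is the quadratic term from which the bifurcation for the Gaussian
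  distribution is computed in \cite[Section 7.1]{dietert}.
\end{remark}

\begin{remark}
  A mean-field solution with small $\|u_{in}\|$ stays in the ball of
  Theorem~\ref{thm:manifold} for as long as the continuous function
  $\eta$ is small. Indeed, while $K|\eta|\le a/2$, the function
  $e^{-a\xi}$ is a barrier. Lemma~\ref{lem:comparison}, applied on
  successive intervals of length at most $1/(4K)$, shows that $\|u(t)\|$
  is locally bounded. Then \eqref{eq:subsolution} and \eqref{eq:G} give
  $\sup_{[0,t]}\|u\|\le2\|u_{in}\|+2\gamma\sup_{[0,t]}|\eta|$.
\end{remark}

\end{document}
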